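\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IND}{\mathcal{I}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\RE}{\mathsf{E}(\calC_n)}
\newcommand{\Pe}{P_{\mathrm{e}}(\calC_n)}
\newcommand{\Etrc}{E_{\mathrm{trc}}(R)}
\newcommand{\Eex}{E_{\mathrm{ex}}(R)}
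\newcommand{\Eltub}{E_{\mathrm{lt}}^{\mathrm{ub}}}
\newcommand{\Eltlb}{E_{\mathrm{lt}}^{\mathrm{lb}}}
\newcommand{\Eutub}{E_{\mathrm{ut}}^{\mathrm{ub}}}
\newcommand{\Eutlb}{E_{\mathrm{ut}}^{\mathrm{lb}}}
\newcommand{\Eut}{E_{\mathrm{ut}}}
\newcommand{\lexe}{\stackrel{\cdot}{\leq}}
\newcommand{\gexe}{\stackrel{\cdot}{\geq}}
\newcommand{\dle}{\stackrel{\circ}{\leq}}
\newcommand{\dge}{\stackrel{\circ}{\geq}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{A Short Proof of the Large Deviations Bounds\\ for the Error Exponent of Random Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work revisits the tail bounds of Tamir, Merhav, Weinberger and Guill\'en i F\`abregas for the error exponent of a random constant composition code under generalized likelihood decoding. They gave upper and lower bounds on the lower tail, which is exponentially small, and on the upper tail, which is double--exponentially small. We derive all four bounds from type counting, Markov's inequality and the Chernoff bound. No correlation inequality, local lemma or estimate of higher moments is needed, and neither is any concentration property of the decoder's normalizing sum. The shorter argument also closes the gaps between the bounds. Outside a countable set of thresholds, it gives the exact exponent of the lower tail and, below the expurgated exponent, the exact double--exponential rate of the upper tail. At a jump of its exponent, the original lower bound on the lower tail must be read as a left limit, as an example shows.
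\end{abstract}

\section{Introduction}

Classical random coding analysis \cite{Gallager} describes the error probability $\Pe$ averaged over an ensemble of codes. At low rates, this average is controlled by rare bad codes, and a code drawn at random usually does better. The exponent $\Etrc$ of the typical random code was found by Barg and Forney \cite{BF} for the binary symmetric channel. Merhav \cite{MerhavTRC} found it for constant composition codes over any discrete memoryless channel (DMC), under the generalized likelihood decoder (GLD) of \cite{MerhavGLD}.

Tamir, Merhav, Weinberger and Guill\'en i F\`abregas \cite{TMWG} then studied the fluctuations of
\begin{equation}
\RE=-\tfrac1n\log\Pe
\end{equation}
around $\Etrc$. Their main results \cite[Theorems 1 and 2]{TMWG} bound each tail of $\RE$ from both sides. The proofs first control the normalizing sum of the GLD, from above and from below, for all channel outputs at once. They then count pairs of codewords of each joint type. These counts are sums of dependent indicators, and they are handled by three inequalities from Janson's work on Suen's inequality \cite{Janson}, one of them a form of the Lov\'asz local lemma, and by inductive bounds on moments of every order. Further arguments decouple the counts from the normalizing sum.

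Later work has mostly widened the setting. Cocco \emph{et al.}\ \cite{Cocco} and Truong \emph{et al.}\ \cite{TCFG} treat pairwise independent ensembles, with coarser tail estimates. Truong and Guill\'en i F\`abregas \cite{TG} carry the enumerator analysis over to random Gilbert--Varshamov codes, where they replace Suen's inequality by a separate argument. The enumerator method is surveyed in \cite{MW}. We know of no earlier short proof of the four bounds.

The purpose of this paper is to give one. It rests on three observations.
\begin{enumerate}
\item Adding a fictitious competitor can only increase the error probability. The typical value of the normalizing sum can therefore be inserted by hand, at a cost that is no larger than the expurgated bound. This gives an upper bound on $\Pe$ for \emph{every} code.
\item Ignoring competitors can only decrease the error probability. If we keep only the first few competitors of each input--output pair, two applications of the Chernoff bound give a lower bound on $\Pe$. This one estimate serves both tails.
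\item Conditioned on the absence of close pairs, each codeword is still uniform over at least half of the type class. A first moment bound then suffices to show that such a code is good.
\end{enumerate}
The second step is also sharper than its counterpart in \cite{TMWG}, which is why the resulting bounds match.

Several ideas are borrowed. The exponent functions, and the description of both tails by populated and empty type classes, come from \cite{MerhavGLD,MerhavTRC,TMWG}. Exposing codewords one at a time and applying a conditional Chernoff bound is a technique of Ahlswede and Dueck \cite{AD} and of Csisz\'ar and Narayan \cite{CN}; our Lemma \ref{LEM_ENUM} is close to the codeword selection lemma of \cite{CN}. The third observation is Gilbert's counting argument \cite{Gilbert}, used much as in the ensemble of Somekh-Baruch, Scarlett and Guill\'en i F\`abregas \cite{SSG}. Truncation and two--round exposure are standard in random graph theory. The only results we use without proof are the basic estimates of the method of types and the basic properties of information measures \cite{CK}.

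Section 2 fixes the notation, and Section 3 describes the model and the tools. Section 4 states the two theorems and compares them with \cite{TMWG}. They are proved in Sections 5, 6 and 7. The appendices contain the auxiliary proofs and the example.

\section{Notation Conventions}

Vectors of length $n$ are in boldface, and random vectors are capitalized. We write $\hat P_{\bx\by}$ for the joint type of $(\bx,\by)$, $\calT(Q)$ for the type class of $Q$, $\IND\{\cdot\}$ for an indicator, and $[t]_+=\max\{t,0\}$. Logarithms are natural. A minimum over the empty set is $+\infty$, and a maximum over it is $-\infty$. For a monotone function $f$, the left limit at $E_0$ is denoted by $f(E_0^-)$.

The relation $a_n\lexe b_n$ means $\limsup\frac1n\log(a_n/b_n)\le0$, and $\gexe$ and $\doteq$ are defined accordingly. An upper bound with an infinite exponent means decay faster than every exponential. On the double--exponential scale, $a_n\dle\exp\{-e^{nE}\}$ means $-\log a_n\gexe e^{nE}$, and $a_n\dge\exp\{-e^{nE}\}$ means $-\log a_n\lexe e^{nE}$. Whenever a dotted relation is stated for an arbitrary type or code of length $n$, it holds up to a polynomial factor that does not depend on the type or the code.

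\section{Problem Formulation}

\subsection{The Model}

Let $W$ be a DMC with finite alphabets $\calX$ and $\calY$. Fix a rate $R>0$ and a composition $Q_X$, and let $n$ run over the lengths for which $\calT=\calT(Q_X)$ is nonempty. The code $\calC_n$ consists of $M=\lceil e^{nR}\rceil$ independent words $\bX_1,\dots,\bX_M$, each uniform over $\calT$. The GLD is specified by a continuous real--valued function $g$ of distributions on $\calX\times\calY$. Given $\by$, it selects message $m$ with probability proportional to the weight $G_m(\by)=\exp\{ng(\hat P_{\bX_m\by})\}$. With $Z_m(\by)=\sum_{m'\ne m}G_{m'}(\by)$, the error probability is
\begin{equation}\label{PE}
\Pe=\frac1M\sum_{m=1}^M\sum_{\by}W(\by|\bX_m)\,\frac{Z_m(\by)}{G_m(\by)+Z_m(\by)}.
\end{equation}
The last fraction is increasing in $Z_m(\by)$.

Throughout, $Q_{XX'}$ has both marginals equal to $Q_X$. Let $\calP$ be the compact convex set of distributions $Q=Q_{XX'Y}$ that extend such a $Q_{XX'}$ and vanish wherever $W(y|x)=0$. Let $\calP_n$ be the set of types of length $n$ in $\calP$. We abbreviate
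\[
I_Q=I_Q(X;X'),\qquad J_Q=I_Q(X,Y;X'),\qquad D_Q=D(Q_{Y|X}\|W|Q_X),
\]
so that $J_Q-I_Q=I_Q(X';Y|X)$. Following \cite{TMWG}, define
\begin{align}
\alpha(R,Q_Y)&=\max\{g(Q_{\tilde XY})+R-I_Q(\tilde X;Y):~Q_{\tilde X}=Q_X,~I_Q(\tilde X;Y)\le R\},\label{ALPHA}\\
\beta(R,Q_Y)&=\max\{g(Q_{\tilde XY})+[R-I_Q(\tilde X;Y)]_+:~Q_{\tilde X}=Q_X\},
\end{align}
where the maxima are over $Q_{\tilde X|Y}$, and
\begin{align}
\gamma(Q)&=D_Q+J_Q-I_Q+[\max\{g(Q_{XY}),\alpha(R,Q_Y)\}-g(Q_{X'Y})]_+,\label{GAMMA}\\
\Gamma(Q_{XX'},R)&=\min\gamma(Q),\\
\Lambda(Q_{XX'},R)&=\min\{D_Q+J_Q-I_Q+\beta(R,Q_Y)-g(Q_{X'Y})\},
\end{align}
where the minima are over the extensions $Q\in\calP$ of $Q_{XX'}$. Since $\beta(R,Q_Y)$ is at least as large as each of $\alpha(R,Q_Y)$, $g(Q_{XY})$ and $g(Q_{X'Y})$, we have $\Gamma\le\Lambda$.

The proofs are expressed through
\begin{align}
\Phi(Q)&=\gamma(Q)+R-[2R-I_Q]_+,\\
E_*(r)&=\min\{\Phi(Q):~Q\in\calP,~I_Q\le r\},\\
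\rho(E_0)&=\min\{I_Q:~Q\in\calP,~\Phi(Q)\le E_0\}.
\end{align}
Both $E_*$ and $\rho$ are non--increasing, and minima over nonempty sets are attained by Fact \ref{FACT_CONT} below. Hence
\begin{equation}\label{INVERSE}
r<\rho(E_0)\iff E_*(r)>E_0,\qquad\text{and}\qquad\rho(E_0^-)=\inf\{I_Q:~\Phi(Q)<E_0\}.
\end{equation}
For $I_Q\le2R$ we have $\Phi(Q)=\gamma(Q)+I_Q-R$. The typical and the expurgated exponents of \cite{MerhavTRC,MerhavGLD} are therefore
\begin{equation}
\Etrc=E_*(2R),\qquad\Eex=E_*(R),
\end{equation}
and we take these formulas as definitions.

\subsection{Preliminaries}\label{SEC_PRE}

There are polynomially many types of length $n$. For $Q\in\calP_n$ and $\bx\in\calT$, let $\calS(\bx)=\{\by:(\bx,\by)\in\calT(Q_{XY})\}$. The function $W(\cdot|\bx)$ is constant on $\calS(\bx)$, and by \cite[Ch.\ 2]{CK},
\begin{equation}\label{TYPES}
p=\frac{|\calT(Q_{XX'})|}{|\calT|^2}\doteq e^{-nI_Q},\qquad
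q=\frac{|\calT(Q)|}{|\calT(Q_{XY})|\,|\calT|}\doteq e^{-nJ_Q},\qquad
\omega=W(\calS(\bx)|\bx)\doteq e^{-nD_Q}.
\end{equation}
Let $(\bX,\bY)$ be uniform over $\calT(Q_{XY})$, and let $\bX'$ be independent of it and uniform over $\calT$. Coordinate permutations act transitively on each type class, which gives the following.
\begin{itemize}
\item[(S1)] The event $(\bX,\bX')\in\calT(Q_{XX'})$ has probability $p$ given any value of $\bX$, and also given any value of $\bX'$.
\item[(S2)] The event $(\bX,\bX',\bY)\in\calT(Q)$ has probability $q$ given any value of $(\bX,\bY)$, and also given any value of $\bX'$. It has probability $q/p$ given any value of $(\bX,\bX')$ in $\calT(Q_{XX'})$.
\end{itemize}
In particular, for $(\bx,\bx')\in\calT(Q_{XX'})$,
\begin{equation}\label{SHELL}
W\big(\{\by:(\bx,\bx',\by)\in\calT(Q)\}\,\big|\,\bx\big)=\omega q/p\doteq e^{-n(D_Q+J_Q-I_Q)}.
\end{equation}
We also need two routine facts, which are verified in Appendix A. The first is the Chernoff bound.

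\begin{fact}\label{FACT_CH}
Let $U_1,\dots,U_k\in[0,1]$ be adapted to a filtration, let $S=\sum_iU_i$, and let $\mu,t\ge0$.

\emph{(a)} If every $U_i$ has conditional mean at most $\mu/k$ given the past, then $\prob\{S\ge2\mu+t\}\le e^{-t}$.

\emph{(b)} If every $U_i$ has conditional mean at least $\mu/k$ given the past, then $\prob\{S\le\mu/4\}\le e^{-\mu/4}$.
\end{fact}

\begin{fact}\label{FACT_CONT}
The functions $\gamma$ and $\Phi$ are continuous on $\calP$, and every $Q\in\calP$ is a limit of types $Q_n\in\calP_n$.
\end{fact}

\section{Main Results}

\subsection{The Lower Tail}

The two lower tail exponents of \cite{TMWG} are
\begin{align}
\Eltub(R,E_0)&=\min\{[I_Q-2R]_+:~\Gamma(Q_{XX'},R)+R-E_0\le[2R-I_Q]_+\},\\
\Eltlb(R,E_0)&=\min\{[I_Q-2R]_+:~\Lambda(Q_{XX'},R)+R-E_0\le[2R-I_Q]_+\}.\label{ELTLB}
\end{align}
Thus $\Eltub(R,E_0)=[\rho(E_0)-2R]_+$, and $\Eltub\le\Eltlb$ because $\Gamma\le\Lambda$. The following theorem is proved in Section \ref{SEC_LT}.

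\begin{theorem}\label{THM_LT}
For every real $E_0$,
\begin{equation}\label{LT_UB}
\prob\{\RE\le E_0\}\lexe\exp\{-n\Eltub(R,E_0)\},
\end{equation}
and
\begin{equation}\label{LT_LB}
\prob\{\RE\le E_0\}\gexe\exp\{-n\Eltub(R,E_0^-)\}\ge\exp\{-n\Eltlb(R,E_0^-)\}.
\end{equation}
\end{theorem}

Inequality \eqref{LT_UB} and the outer inequality of \eqref{LT_LB} are the two parts of \cite[Theorem 1]{TMWG}. The second part is printed there with $E_0$ in place of $E_0^-$, which makes a difference only at a jump of the monotone function $\Eltlb(R,\cdot)$. Nothing is lost by writing the left limit. The argument of \cite[Section 5.2]{TMWG} itself obtains $\Eltlb(R,E_0-\epsilon)$ and lets $\epsilon\downarrow0$, and Appendix C shows that the printed inequality can be false at a jump, even for $0<E_0<\Etrc$.

The first inequality of \eqref{LT_LB} goes further. It shows that $\Eltub(R,E_0)$ is the exact exponent for every channel and every metric, at all but countably many $E_0$.

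\subsection{The Upper Tail}

As in \cite{TMWG}, the upper tail concerns $E_0>\Etrc$, in which case $\rho(E_0)\le2R$. Let $\calU$ be the set of $Q_{XX'}$ with $I_Q\le2R$ and $\Gamma(Q_{XX'},R)+I_Q-R\le E_0$. Let $\calV$ be the same set with $\Lambda$ in place of $\Gamma$. The exponents of \cite{TMWG} are
\begin{align}
\Eutub(R,E_0)&=\max_{\calV}\ \min\{2R-I_Q,\ E_0-\Lambda(Q_{XX'},R)-I_Q+R,\ R\},\label{EUTUB}\\
\Eutlb(R,E_0)&=\max_{\calU}\ \{2R-I_Q\}=2R-\rho(E_0).
\end{align}
Define also $\Eut(R,E_0)=\min\{R,\,2R-\rho(E_0^-)\}$.

\begin{theorem}\label{THM_UT}
Let $E_0>\Etrc$. Then $\Eut(R,E_0)>0$, and
\begin{equation}\label{UT_UB}
\prob\{\RE\ge E_0\}\dle\exp\{-e^{n\Eut(R,E_0)}\}\le\exp\{-e^{n\Eutub(R,E_0)}\}.
\end{equation}
If in addition $E_0<\Eex$, then
\begin{equation}\label{UT_LB}
\prob\{\RE\ge E_0\}\dge\exp\{-e^{n\Eutlb(R,E_0)}\}.
\end{equation}
\end{theorem}

The two bounds are proved in Sections \ref{SEC_UTUB} and \ref{SEC_UTLB}, and together they contain \cite[Theorem 2]{TMWG}. For $\Etrc<E_0<\Eex$ we have $\rho(E_0)>R$, so that $\Eut(R,E_0)=\Eutlb(R,E_0^-)$. Hence $\Eutlb$ is the exact double--exponential rate at all but countably many points of this interval.

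\section{Proof of Theorem \ref{THM_LT}}\label{SEC_LT}

\subsection{The Upper Bound}\label{SEC_LTUB}

Let $N(Q_{XX'})$ be the number of ordered pairs $m\ne m'$ with $(\bX_m,\bX_{m'})\in\calT(Q_{XX'})$. We begin with a deterministic bound.

\begin{proposition}\label{PROP_UP}
Every code with $M$ words in $\calT$ satisfies
\begin{equation}\label{DET}
\Pe\lexe e^{-n\Eex}+\frac1M\sum_{Q_{XX'}}N(Q_{XX'})\,e^{-n\Gamma(Q_{XX'},R)}.
\end{equation}
\end{proposition}
\textbf{Proof:} Fix $m$ and $\by$, and add a competitor of weight $A=\exp\{n\alpha(R,\hat P_{\by})\}$. This gives
\begin{equation}\label{PHANTOM}
\frac{Z_m}{G_m+Z_m}\le\frac{A+Z_m}{G_m+A+Z_m}\le\frac{A}{G_m+A}+\sum_{m'\ne m}\frac{G_{m'}}{G_m+A+G_{m'}}.
\end{equation}
Multiply by $W(\by|\bX_m)$ and sum over $\by$, one type at a time. If $(\bX_m,\bX_{m'},\by)$ has type $Q$, the term indexed by $m'$ is at most $\exp\{-n[\max\{g(Q_{XY}),\alpha\}-g(Q_{X'Y})]_+\}$, where $\alpha=\alpha(R,Q_Y)$. By \eqref{SHELL}, these terms, averaged over $m$, give the second summand of \eqref{DET}.

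By \eqref{TYPES}, the term $A/(G_m+A)$ contributes at most a polynomial factor times
\[
\max_{Q_{XY}}\exp\{-n(D_Q+[g(Q_{XY})-\alpha]_+)\}.
\]
Given $Q_{XY}$ with $D_Q<\infty$, extend it to a Markov chain $X-Y-X'$ in which $Q_{X'|Y}$ attains the maximum in \eqref{ALPHA}. Then $Q\in\calP$, $I_Q\le J_Q=I_Q(X';Y)\le R$, and $\alpha-g(Q_{X'Y})=R-J_Q\ge0$. The bracket in \eqref{GAMMA} thus equals $[g(Q_{XY})-\alpha]_++R-J_Q$, and so
\[
\Eex\le\gamma(Q)+I_Q-R=D_Q+[g(Q_{XY})-\alpha]_+.
\]
This gives the first summand of \eqref{DET}. \eop

The enumerators are controlled by the next lemma, which is deduced from Fact \ref{FACT_CH}(a) in Appendix B.

\begin{lemma}\label{LEM_ENUM}
For $n\ge2$ and every type $Q_{XX'}$,
\[
\prob\{N(Q_{XX'})>8n^4(1+M^2p)\}\le4Me^{-n^2}.
\]
\end{lemma}
Hence, outside an event of super--exponentially small probability,
\begin{equation}\label{ENUM}
N(Q_{XX'})\lexe e^{n[2R-I_Q]_+}\quad\text{for all types }Q_{XX'}.
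\end{equation}

Call two words of $\calT$ \emph{$r$--close} if their empirical mutual information exceeds $r$. By (S1) and \eqref{TYPES}, the fraction $\pi$ of $\calT$ that is $r$--close to a given word satisfies $\pi\lexe e^{-nr}$. Let $\calF_r$ be the event that no two codewords are $r$--close.

If $\rho(E_0)\le2R$, then \eqref{LT_UB} is trivial. Otherwise, fix $r$ with $2R<r<\rho(E_0)$. When both $\calF_r$ and \eqref{ENUM} hold, only types with $I_Q\le r$ appear in \eqref{DET}. Since $\Eex\ge E_*(r)$, we get $\Pe\lexe e^{-nE_*(r)}$. By \eqref{INVERSE}, this implies $\RE>E_0$ for large $n$. As $\prob\{\calF_r^{\mathrm c}\}\le M^2\pi$, we conclude that
\[
\prob\{\RE\le E_0\}\lexe e^{-n(r-2R)}.
\]
Letting $r$ increase to $\rho(E_0)$, which may be infinite, proves \eqref{LT_UB}.

\subsection{The Lower Bound}

\begin{proposition}\label{PROP_LOW}
Let $Q\in\calP_n$, let $L=\lfloor M/2\rfloor$, and put
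\begin{equation}\label{NU}
\nu=\frac{L^2p}{32(1+4Lp)}\doteq e^{n\min\{R,\,2R-I_Q\}}.
\end{equation}
With probability at least $(1-e^{-L/8})(1-e^{-\nu})$, we have $\RE\le\Phi(Q)+O(\frac{\log n}{n})$, where the last term depends only on $n$ and the alphabets.
\end{proposition}
\textbf{Proof:} The first $L$ codewords will act as competitors, and the next $L$ as transmitted words. For $i\le L$ and $(\bx,\by)\in\calT(Q_{XY})$, let
\[
a_i(\bx,\by)=\IND\{(\bx,\bX_i,\by)\in\calT(Q)\},\qquad b_i(\bx)=\IND\{(\bx,\bX_i)\in\calT(Q_{XX'})\}.
\]
We count $\bX_i$ as a competitor only at pairs that do not have too many competitors already:
\begin{align*}
\calO_i&=\Big\{(\bx,\by)\in\calT(Q_{XY}):~\sum_{j<i}a_j(\bx,\by)\le4Lq,~~\sum_{j<i}b_j(\bx)\le4Lp\Big\},\\
w_i(\bx,\by)&=a_i(\bx,\by)\,\IND\{(\bx,\by)\in\calO_i\},\qquad w=\sum_{i=1}^Lw_i.
\end{align*}
Let $h(\bx)$ be the average of $w(\bx,\by)$ over $\by\in\calS(\bx)$. Then
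\begin{equation}\label{CAPS}
w(\bx,\by)\le1+4Lq,\qquad h(\bx)\le\frac qp\,(1+4Lp).
\end{equation}
The first bound follows from the first condition in $\calO_i$. For the second, note that by (S2) the average of $a_i(\bx,\cdot)$ over $\calS(\bx)$ is $(q/p)\,b_i(\bx)$, and that at most $1+4Lp$ indices $i$ with $b_i(\bx)=1$ meet the second condition.

\medskip\noindent\emph{Drawing the competitors.} Write $\langle\cdot\rangle$ for the average over $\calT(Q_{XY})$. By (S1) and (S2), $\langle a_j\rangle=q$ and $\langle b_j\rangle=p$ for every value of $\bX_j$. By Markov's inequality, each of the two conditions excludes at most a quarter of $\calT(Q_{XY})$, so $\calO_i$ always contains at least half of it. The set $\calO_i$ depends only on $\bX_1,\dots,\bX_{i-1}$. Therefore $U_i=\langle w_i\rangle/q$ lies in $[0,1]$, and by (S2),
\[
\E[U_i\,|\,\bX_1,\dots,\bX_{i-1}]=\frac{|\calO_i|}{|\calT(Q_{XY})|}\ge\frac12.
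\]
Fact \ref{FACT_CH}(b) shows that $\langle w\rangle\ge Lq/8$ with probability at least $1-e^{-L/8}$.

\medskip\noindent\emph{Drawing the transmitted words.} Fix $\bX_1,\dots,\bX_L$ with $\langle w\rangle\ge Lq/8$. The variables $h(\bX_m)$, $L<m\le2L$, are independent with mean $\langle w\rangle$. Divide them by their upper bound in \eqref{CAPS} and apply Fact \ref{FACT_CH}(b) with $\mu=4\nu$. With probability at least $1-e^{-\nu}$,
\begin{equation}\label{HSUM}
\sum_{m=L+1}^{2L}h(\bX_m)\ge\nu\cdot\frac qp\,(1+4Lp)=\frac{L^2q}{32}.
\end{equation}

\medskip\noindent\emph{The error probability.} Assume \eqref{HSUM}, and put
\[
G=e^{ng(Q_{XY})},\qquad G'=e^{ng(Q_{X'Y})},\qquad\kappa=\frac{G'}{G+(1+4Lq)G'}.
\]
For $L<m\le2L$ and $\by\in\calS(\bX_m)$, we have $G_m(\by)=G$ and $Z_m(\by)\ge w(\bX_m,\by)G'$. By \eqref{CAPS}, the fraction in \eqref{PE} is at least $\kappa\,w(\bX_m,\by)$. Summing gives $M\Pe\ge\kappa\omega L^2q/32$. Moreover, the sum in \eqref{HSUM} is positive, so some pair of codewords has type $Q_{XX'}$. By \eqref{SHELL}, this pair alone gives $M\Pe\ge\kappa\omega q/p$. Together,
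\begin{equation}\label{LOWER}
\Pe\ge\kappa\,\frac{\omega q}{Mp}\max\Big\{1,\frac{L^2p}{32}\Big\}\doteq\kappa\,e^{-n(D_Q+J_Q-I_Q+R-[2R-I_Q]_+)}.
\end{equation}
Finally,
\[
\kappa\doteq\exp\big\{-n\max\{0,\ g(Q_{XY})-g(Q_{X'Y}),\ R-J_Q\}\big\}.
\]
If $J_Q\le R$, then $I_Q(X';Y)\le J_Q\le R$, so $Q_{X'|Y}$ is feasible in \eqref{ALPHA} and $R-J_Q\le\alpha(R,Q_Y)-g(Q_{X'Y})$. In every case, then, the last maximum is at most the bracket in \eqref{GAMMA}, and \eqref{LOWER} gives $\Pe\gexe e^{-n\Phi(Q)}$. \eop

Now let $Q\in\calP$ satisfy $\Phi(Q)<E_0$, and apply Proposition \ref{PROP_LOW} to types $Q_n\to Q$. By Fact \ref{FACT_CONT}, for large $n$,
\begin{equation}\label{BOTH}
\prob\{\RE<E_0\}\ge(1-e^{-L/8})(1-e^{-\nu_n}),\qquad\nu_n\doteq e^{n\min\{R,\,2R-I_Q\}}.
\end{equation}
Since $1-e^{-\nu}\ge\frac12\min\{1,\nu\}$, this gives $\prob\{\RE<E_0\}\gexe e^{-n[I_Q-2R]_+}$. Optimizing over $Q$ and using \eqref{INVERSE} proves \eqref{LT_LB}. If there is no such $Q$, then \eqref{LT_LB} is trivial.

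\section{Proof of the Upper Bound of Theorem \ref{THM_UT}}\label{SEC_UTUB}

Take a distribution attaining $E_*(2R)<E_0$, and mix it with a small amount of $Q_X(x)Q_X(x')W(y|x)$. Since $I_Q$ is convex on $\calP$ and $\Phi$ is continuous, the mixture $Q$ has $I_Q<2R$ and $\Phi(Q)<E_0$. Thus $\rho(E_0^-)<2R$, that is, $\Eut(R,E_0)>0$.

For any $Q$ with $I_Q<2R$ and $\Phi(Q)<E_0$, take complements in \eqref{BOTH}. As $\nu_n\le L/8$ by \eqref{NU},
\[
\prob\{\RE\ge E_0\}\le2e^{-\nu_n}\dle\exp\{-e^{n\min\{R,\,2R-I_Q\}}\}.
\]
Optimizing over $Q$ gives the first inequality of \eqref{UT_UB}.

The second inequality is clear if $\Eutub(R,E_0)\le0$. Otherwise, a maximizer in \eqref{EUTUB} has $I_Q\le2R$ and
\[
\Gamma(Q_{XX'},R)+I_Q-R\le\Lambda(Q_{XX'},R)+I_Q-R<E_0.
\]
Hence $I_Q\ge\rho(E_0^-)$, and $\Eutub(R,E_0)\le\min\{R,2R-I_Q\}\le\Eut(R,E_0)$.

\section{Proof of the Lower Bound of Theorem \ref{THM_UT}}\label{SEC_UTLB}

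By \eqref{INVERSE}, the assumption $\Etrc<E_0<\Eex$ gives $R<\rho(E_0)\le2R$. Fix $r$ with $R<r<\rho(E_0)$, and let $\pi$ and $\calF_r$ be as in Section \ref{SEC_LTUB}. For large $n$ we have $M\pi\le\frac12$. When the codewords are drawn in turn, each has to avoid at most a fraction $M\pi$ of $\calT$, so
\begin{equation}\label{GILBERT}
\prob\{\calF_r\}\ge(1-M\pi)^M\ge e^{-2M^2\pi}.
\end{equation}

Condition on $\calF_r$ and on all codewords but one. The remaining codeword is uniform over the words that are not $r$--close to any of the others, and these make up at least half of $\calT$. By (S1), $\E[N(Q_{XX'})\,|\,\calF_r]\le2M^2p$, and this expectation vanishes if $I_Q>r$. Proposition \ref{PROP_UP} now gives
\[
\E[\Pe\,|\,\calF_r]\lexe e^{-n\Eex}+e^{-nE_*(r)}\doteq e^{-nE_*(r)}.
\]
Since $E_*(r)>E_0$, Markov's inequality shows that $\prob\{\RE\ge E_0\,|\,\calF_r\}\ge\frac12$ for large $n$. Combining this with \eqref{GILBERT},
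\[
-\log\prob\{\RE\ge E_0\}\le\log2+2M^2\pi\lexe e^{n(2R-r)}.
\]
Letting $r$ increase to $\rho(E_0)$ proves \eqref{UT_LB}.

\section*{Appendix A}
\subsection*{Proofs of Facts \ref{FACT_CH} and \ref{FACT_CONT}}

For $u\in[0,1]$ we have $e^u\le1+2u$ and $e^{-u}\le1-u/2$. Successive conditioning gives $\E[e^S]\le e^{2\mu}$ in case (a), and $\E[e^{-S}]\le e^{-\mu/2}$ in case (b). Markov's inequality then yields Fact \ref{FACT_CH}.

In Fact \ref{FACT_CONT}, the only term whose continuity needs proof is $\alpha(R,Q_Y)$. If $Q_Y$ and $Q_Y'$ are at total variation distance $\tau$, some channel maps $Q_Y$ to $Q_Y'$ and changes its input with probability $\tau$. Apply this channel to the $Y$ coordinate of a maximizer in \eqref{ALPHA}. This keeps the law of $\tilde X$, does not increase $I_Q(\tilde X;Y)$, and moves $Q_{\tilde XY}$ by at most $\tau$. Since $g$ is uniformly continuous, and the roles of $Q_Y$ and $Q_Y'$ can be exchanged, $\alpha(R,\cdot)$ is continuous.

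To approximate $Q\in\calP$ by types, round each $nQ(x,x',y)$ down. The deficits of the $X$ and $X'$ marginals, relative to $nQ_X$, are nonnegative integers with the same total, which is at most $|\calX|^2|\calY|$. Restore them one unit at a time, each time at a triple $(x,x',y)$ in which $x$ and $x'$ are deficient and $W(y|x)>0$. The result is a type in $\calP_n$ within $O(1/n)$ of $Q$.

\section*{Appendix B}
\subsection*{Proof of Lemma \ref{LEM_ENUM}}

Put $t=n^2$. Let $d_m$ be the number of $m'<m$ with $(\bX_m,\bX_{m'})\in\calT(Q_{XX'})$, and let $B$ be the number of $m$ with $d_m\ge1$. Given $\bX_m$, the variable $d_m$ is binomial with mean at most $Mp$. Given $\bX_1,\dots,\bX_{m-1}$, the event $d_m\ge1$ has probability at most $\min\{1,Mp\}$, by (S1) and the union bound. Apply Fact \ref{FACT_CH}(a) to each $d_m$ and to $B$. Except with probability $(M+1)e^{-t}$,
\[
\sum_md_m\le B\max_md_m\le\big(2M\min\{1,Mp\}+t\big)(2Mp+t)\le(4+4t)M^2p+t^2\le4t^2(1+M^2p).
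\]
Reversing the order of the codewords gives the same bound for the pairs with $m'>m$. Adding the two bounds proves the lemma.

\section*{Appendix C}
\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}
\subsection*{The Left Limit in Theorem \ref{THM_LT} Is Necessary}

This example is not used in the proofs. Let $W$ be the noiseless binary channel, let $Q_X$ be uniform, and let $E_0=R=0.01$. Take the continuous metric
\[
g(Q_{XY})=\phi(Q\{X\ne Y\}),\qquad\phi(\delta)=-\sqrt{\min\{\delta,\,|\delta-1/4|\}}.
\]
A distribution $Q_{XX'}$ is determined by $\delta=Q\{X\ne X'\}$. Its mutual information is $I(\delta)=\log2-H_{\mathrm b}(\delta)$, where $H_{\mathrm b}$ is the binary entropy. If $\delta<0.26$, then $I(\delta)>0.1>2R$, and if $\delta\ge0.26$, then $\phi(\delta)\le-0.1$. Hence, for all $\delta$,
\begin{equation}\label{EXAMPLE}
\phi(\delta)+[2R-I(\delta)]_+\le\max\{\phi(\delta),-0.08\}\le0.
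\end{equation}
On $\calP$ we have $Y=X$, and it follows that $\beta(R,Q_Y)=0$, $\Gamma=\Lambda=-\phi(\delta)$, and $\Etrc\ge0.09>E_0$. The point $\delta=1/4$ is feasible in \eqref{ELTLB}, so
\[
\Eltlb(R,E_0)\le I(1/4)-2R<0.12.
\]

Now let $n\equiv4\pmod8$. The Hamming distance between two words of $\calT$ is even, whereas $n/4$ is odd. Thus $\phi(\delta)\le-1/\sqrt n$ for any two distinct words. If the codewords are distinct and \eqref{ENUM} holds, then \eqref{PE} and \eqref{EXAMPLE} give, for large $n$,
\[
M\Pe\le\sum_{Q_{XX'}}N(Q_{XX'})\,e^{n\phi(\delta)}\le n^{O(1)}e^{-\sqrt n}<1,
\]
and therefore $\RE>R=E_0$. A repeated codeword has probability at most $M^2/|\calT|$. Along these lengths, we obtain
\[
\prob\{\RE\le E_0\}\lexe e^{-n(\log2-2R)}\le e^{-0.67n},
\]
which is exponentially smaller than $\exp\{-n\Eltlb(R,E_0)\}$.

\end{document}
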